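\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}

\title[Nowhere $C^1$ solutions from two plane waves]{Nowhere $C^1$ Lipschitz solutions of divergence-form equations from two plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Divergence-form equations, Condition $O_N$, Baire category, nowhere $C^1$ Lipschitz weak solutions}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Liao and Yan: under Condition~$O_N$, the equation $\dv\sigma(Du)=0$ has Lipschitz weak solutions that are nowhere $C^1$, are uniformly close to a given subsolution, and share its boundary values. The only building block consists of two localized plane waves, whatever the value of $N$. A single application of Baire's theorem then yields both the equation and the failure of regularity. No iteration is needed, and the Lipschitz assumption on $\sigma$ can be dropped.
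\end{abstract}

\maketitle

\section{Introduction and Main Result}

Let $m,n\ge1$, let $\Omega\subset\R^n$ be a bounded domain, and let $\sigma\colon\R^{m\times n}\to\R^{m\times n}$ be continuous. This paper concerns the equation
\begin{equation}\label{DE}
\dv\sigma(Du)=0\quad\text{in }\Omega
\end{equation}
for Lipschitz maps $u\colon\Omega\to\R^m$. Divergences are taken row by row and in the sense of distributions, so $u$ is a \emph{weak solution} when
\[
\int_\Omega\langle\sigma(Du),D\varphi\rangle\,dx=0\quad\forall\,\varphi\in C_0^\infty(\Omega;\R^m).
\]

Minimizers of strongly quasiconvex energies are partially regular \cite{Ev86}, but other solutions of their Euler--Lagrange equations need not be. For $m=n=2$, M\"uller and \v Sver\'ak \cite{MSv03} found a smooth strongly quasiconvex $F$ for which \eqref{DE}, with $\sigma=DF$, has Lipschitz solutions that are nowhere $C^1$. Sz\'ekelyhidi \cite{Sz04} found a polyconvex example. These constructions rest on families of $T_4$- and $T_5$-configurations, respectively.

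In their work on $\partial_tu=\dv\sigma(Du)$, Guo, Kim and Yan \cite{GKY26} formulated a structural hypothesis of this kind in all dimensions, called \emph{Condition $O_N$}. We recall it in Definition~\ref{O-N}, together with the associated open set $\Sigma(1)$. Liao and Yan then proved the following theorem for locally Lipschitz $\sigma$; see \cite[Theorem~1.1]{LY26}. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{mainthm}
Suppose that $\sigma$ satisfies Condition $O_N$ with $N\ge2$. Let $\bar u\in C^1(\bar\Omega;\R^m)$ and $\bar V\in C(\bar\Omega;\R^{m\times n})$ be such that
\[
\dv\bar V=0\ \text{ in }\Omega,\qquad (D\bar u,\bar V)\in\Sigma(1)\ \text{ on }\bar\Omega .
\]
For every $\delta>0$ there is a Lipschitz weak solution $u$ of \eqref{DE} with
\[
u=\bar u\ \text{ on }\partial\Omega,\qquad \|u-\bar u\|_{L^\infty(\Omega)}<\delta,
\]
which is nowhere $C^1$ in $\Omega$. More precisely, the essential oscillation of $Du$ on every nonempty open subset of $\Omega$ is at least $d/2$, where $d>0$ is the constant in \eqref{constants}.
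\end{theorem}

\begin{remark}
\leavevmode

(i) As in \cite{LY26}, the solution lies in $\bar u+W^{1,\infty}_0(\Omega;\R^m)$: the difference $u-\bar u$ is a uniform limit of maps in $C_0^\infty(\Omega;\R^m)$ with uniformly bounded gradients. Since $u\ne\bar u$ and $\delta$ is arbitrary, there are infinitely many such solutions.

(ii) The data $(\bar u,\bar V)=(0,0)$ are always admissible, by Remark~\ref{facts}(ii). By \cite[Theorem~2.2]{GKY26}, for each $n\ge2$ Condition $O_5$ holds for $\sigma=DF$ with some smooth strongly polyconvex $F$ on $\R^{2\times n}$. This is how the polyconvex examples of \cite[Theorem~1.2]{LY26} follow from Theorem~\ref{mainthm}.
\end{remark}

Following \cite{LY26}, we look for a pair $z=(Du,V)$ such that $\dv V=0$ and $z$ takes its values in the graph $\mathcal K$ of $\sigma$. The directions in which such pairs can oscillate form the cone
\[
\Gamma=\{(p\otimes a,B): p\in\R^m,\ a\in\R^n\setminus\{0\},\ B\in\R^{m\times n},\ Ba=0\}.
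\]

The proof in \cite{LY26} contains two iterations. The inner one runs many times around a $\mathcal T_N$-configuration, in order to bring $z$ close to $\mathcal K$ on nearly all of $\Omega$. The outer one passes through an increasing sequence of open sets. It tracks $N$ volume fractions on nested partitions of $\Omega$, and these give the strong convergence and the irregularity of the limit.

We use the Baire category method instead, which goes back to \cite{Ce80,DM97}. Kirchheim \cite{Ki01,Ki03} observed that one can work at points where weak convergence implies strong convergence, and that it then suffices to find perturbations of definite size away from the target set. Our functional setting is that of De Lellis and Sz\'ekelyhidi \cite{DS09}. Continuity points of semicontinuous functionals are used in \cite{DS10,SS23}, and Yan \cite{Ya18} applied the Baire method to diffusion systems under a predecessor of Condition $O_N$.

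To these known ideas we add two observations. First, starting from any point of $\Sigma(1)$, two plane waves reach an arbitrarily small neighborhood of $\mathcal K$ on a fixed fraction of the volume, and they also create a fixed oscillation of the gradient (Theorem~\ref{block}). This replaces the inner iteration. Second, the oscillation of $Du$ on a ball is weakly lower semicontinuous, like the $L^2$ norm. Baire's theorem therefore gives a point at which the norm and countably many oscillations are all continuous. Continuity of the norm forces the equation, and continuity of the oscillations forces irregularity. This replaces the outer iteration and its volume estimates. No result from the papers cited above is used in the proof.

\section{Convex Integration and Condition $O_N$}

\subsection{Notation}

Let $\E=\R^{m\times n}\times\R^{m\times n}$, with the Euclidean norm. Its elements are written $Y=(Y^1,Y^2)$, the closed segment between $\alpha,\beta\in\E$ is $[\alpha,\beta]$, and $\B_r\subset\E$ is the open ball of radius $r$ about $0$. We put $Q=(0,1)^n$.

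For a bounded open set $G\subset\R^n$, let
\[
\W(G)=\{(D\varphi,\Psi):\varphi\in C_0^\infty(G;\R^m),\ \Psi\in C_0^\infty(G;\R^{m\times n}),\ \dv\Psi=0\},
\]
where all functions are extended by zero to $\R^n$. Each $w\in\W(G)$ has integral zero. This is clear for $D\varphi$, and for $\Psi$ it follows from $\Psi_{ij}=\sum_k\partial_k(x_j\Psi_{ik})$. If $w\in\W(Q)$, $y\in\R^n$ and $h>0$, then $w((\cdot-y)/h)\in\W(y+hQ)$.

The \emph{essential oscillation} of a bounded measurable map $f$ on $G$ is the seminorm
\[
\osc_G f=\|f(x)-f(y)\|_{L^\infty(G\times G)} .
\]
For continuous $f$, it equals the diameter of $f(G)$.

\subsection{Convex Integration Lemma}

We need the usual localized plane wave, with crude volume bounds only. The potential used below is the one in \cite[Lemma~3.1]{GKY26} and \cite[Lemma~2.1]{LY26}.

\begin{lemma}\label{wave}
Let $\mathcal U\subset\E$ be open, let $[\alpha,\beta]\subset\mathcal U$ with $\alpha-\beta\in\Gamma$, and let $Y=q\alpha+(1-q)\beta$ with $0\le q\le1$. For every nonempty bounded open set $G\subset\R^n$ there is $w\in\W(G)$ such that
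\begin{itemize}
\item[(a)] $Y+w\in\mathcal U$ everywhere;
\item[(b)] $Y+w=\alpha$ on an open subset of $G$ of measure at least $\frac12q|G|$, and $Y+w=\beta$ on an open subset of $G$ of measure at least $\frac12(1-q)|G|$.
\end{itemize}
\end{lemma}

\begin{proof}
For $q\in\{0,1\}$ take $w=0$. Let $0<q<1$, and write $\alpha-\beta=(p\otimes a,B)$ with $|a|=1$ and $Ba=0$. The linear map
\[
L\colon\R^n\to\E,\qquad L(b)=\big(p\otimes b,\ (a\cdot b)B-(Bb)\otimes a\big),
\]
satisfies $L(a)=\alpha-\beta$. Also $L(D\phi)\in\W(G)$ for every $\phi\in C_0^\infty(G)$. Indeed, its first component is $D(\phi p)$, and both $(a\cdot D\phi)B$ and $(BD\phi)\otimes a$ have divergence $B(D^2\phi)a$.

Mollify the $1$-periodic function that equals $1-q$ on $(0,q)$ and $-q$ on $(q,1)$. This gives a smooth $1$-periodic $g\colon\R\to[-q,1-q]$ of mean zero, equal to $1-q$ and to $-q$ on open intervals $I_1$ and $I_2$ of lengths $\frac34q$ and $\frac34(1-q)$, respectively. Let $f$ be a primitive of $g$; it is bounded. Choose $\eta\in C_0^\infty(G;[0,1])$ with $\eta=1$ on an open set $G_0$ of measure greater than $\frac23|G|$. For $k\in\mathbb N$, put $\phi_k(x)=k^{-1}\eta(x)f(k\,a\cdot x)$ and
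\[
w_k=L(D\phi_k)=\eta\,g(k\,a\cdot x)\,(\alpha-\beta)+k^{-1}f(k\,a\cdot x)\,L(D\eta).
\]
The sum of $Y$ and the first term lies in $[\alpha,\beta]$, and the second term tends to zero uniformly. Hence $w_k$ satisfies (a) for large $k$.

On the open set $\{x\in G_0:k\,a\cdot x\in I_l+\mathbb Z\}$, the map $Y+w_k$ equals $\alpha$ if $l=1$ and $\beta$ if $l=2$. Rapidly oscillating periodic functions converge weakly* to their mean, so the measure of this set tends to $|I_l||G_0|>\frac23|I_l||G|$. Thus (b) also holds for large $k$.
\end{proof}

\subsection{Condition $O_N$ and the Two-Wave Block}

The next definition is due to \cite{GKY26}; it is \cite[Definition~2.2]{LY26}, with the unions that define $\Sigma(1)$ written as one.

\begin{definition}\label{O-N}
Let $r_0>0$ and $0<\delta_1<\delta_2<1$, and let
\[
\kappa_i\colon\bar\B_{r_0}\to[1/\delta_2,1/\delta_1],\qquad \gamma_i\colon\bar\B_{r_0}\to\Gamma\qquad(1\le i\le N)
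\]
be continuous maps with $\gamma_1+\dots+\gamma_N=0$. For $\rho\in\bar\B_{r_0}$ and $0\le t\le1$, put
\[
\pi_i(\rho)=\rho+\sum_{k<i}\gamma_k(\rho),\quad
\zeta_i(t,\rho)=\pi_i(\rho)+t\kappa_i(\rho)\gamma_i(\rho),\quad
\xi_i(\rho)=\zeta_i(1,\rho).
\]
\emph{Condition $O_N$} holds for $\sigma$ if these data can be chosen with the following two properties.
\begin{itemize}
\item[(P1)] Each $\xi_i$ takes its values in the graph $\mathcal K$. The $N$ sets $\xi_i^1(\bar\B_{r_0})$ are pairwise disjoint, and so are the $N$ sets $\pi_i^1(\bar\B_{r_0})$.
\item[(P2)] Whenever $0<r\le r_0$ and $\lambda\in\{0\}\cup[\delta_2,1)$, the $N$ sets $S_i^r(\lambda)=\zeta_i(\lambda,\B_r)$ are open and pairwise disjoint.
\end{itemize}
The set $\Sigma(1)$ is then the union of all segments $[\alpha,\beta]$ such that
\begin{equation}\label{segments}
\alpha-\beta\in\Gamma,\qquad\alpha\in S_i^{r_0}(\lambda),\qquad\beta\in S_i^{r_0}(0)
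\end{equation}
for some $1\le i\le N$ and some $\lambda\in[\delta_2,1)$.
\end{definition}

From now on we fix such data, read the indices modulo $N$, and set
\begin{equation}\label{constants}
K=\bigcup_{i=1}^N\xi_i(\bar\B_{r_0}),\qquad
d=\min_{1\le i\le N}\ \min_{\bar\B_{r_0}}|\gamma_i^1|,\qquad
c=\frac{\delta_1}{20}.
\end{equation}
By (P1), $K$ is a compact subset of $\mathcal K$. Since $N\ge2$, (P1) also shows that $\gamma_i^1=\pi_{i+1}^1-\pi_i^1$ never vanishes, so $d>0$.

\begin{remark}\label{facts}
Three facts can be read off from the definition.

(i) \emph{The set $\Sigma(1)$ is bounded and open.} The maps $\zeta_i$ are bounded, and by (P2) the conditions \eqref{segments} persist when $\alpha$ and $\beta$ are translated by the same small vector.

(ii) \emph{If $\rho\in\B_{r_0}$ and $\delta_2\le\mu<1$, then $\alpha=\zeta_j(\mu,\rho)$ and $\beta=\pi_j(\rho)$ satisfy \eqref{segments}.} Their difference is a multiple of $\gamma_j(\rho)$. In particular, $0=\pi_1(0)\in\Sigma(1)$.

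(iii) \emph{Each of the two endpoints in \eqref{segments} has the form $\zeta_j(t,\rho)$ with $\rho\in\B_{r_0}$ and $\delta_1\le t<1$.} For $\alpha$ this is immediate. For $\beta$ it follows from
\[
\pi_i(\rho)=\zeta_{i-1}\big(1/\kappa_{i-1}(\rho),\rho\big),
\]
which holds also for $i=1$ because $\gamma_1+\dots+\gamma_N=0$.
\end{remark}

\begin{theorem}\label{block}
For every $Y\in\Sigma(1)$ there is $v\in\W(Q)$ such that
\begin{equation}\label{eq-block}
Y+v(\bar Q)\subset\Sigma(1),\qquad
\int_Q|v|\,dx>c\,\dist(Y,K),\qquad
\osc_Q v^1\ge d.
\end{equation}
\end{theorem}

\begin{proof}
The point $Y$ lies on a segment $[\alpha,\beta]$ as in \eqref{segments}. Let $Z$ be an endpoint whose weight in $Y$ is at least $\frac12$. Lemma~\ref{wave} gives $v'\in\W(Q)$ such that $Y+v'\in\Sigma(1)$ everywhere and $Y+v'=Z$ on an open set $G\subset Q$ with $|G|\ge\frac14$.

By Remark~\ref{facts}(iii), $Z=\zeta_j(t,\rho)$ with $\rho\in\B_{r_0}$ and $\delta_1\le t<1$. Since $\zeta_j(\mu,\rho)\to\xi_j(\rho)\in K$ as $\mu\to1$, we can fix $\mu$ with $\max\{t,\delta_2\}<\mu<1$ and
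\[
|\zeta_j(\mu,\rho)-Y|\ge\tfrac12\dist(Y,K).
\]
By Remark~\ref{facts}(ii), Lemma~\ref{wave} applies on $G$ to
\[
Z=\frac t\mu\,\zeta_j(\mu,\rho)+\Big(1-\frac t\mu\Big)\pi_j(\rho),
\]
again with $\mathcal U=\Sigma(1)$. Let $v''\in\W(G)$ be the resulting wave, and put $v=v'+v''$.

The map $Y+v$ equals $Z+v''$ in $G$ and $Y+v'$ elsewhere, so its values lie in $\Sigma(1)$. It takes both values $\zeta_j(\mu,\rho)$ and $\pi_j(\rho)$ in $G$. As $\mu\kappa_j(\rho)\ge\mu/\delta_2>1$, we obtain
\[
\osc_Qv^1\ge\mu\kappa_j(\rho)|\gamma_j^1(\rho)|\ge d.
\]
Finally, $Y+v=\zeta_j(\mu,\rho)$ on a set of measure at least $\frac t{2\mu}|G|\ge\frac{\delta_1}8$. Hence
\[
\int_Q|v|\,dx\ge\frac{\delta_1}{16}\dist(Y,K).
\]
This gives the strict inequality in \eqref{eq-block}, because $c<\delta_1/16$ and $v\not\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

Let $\bar z=(D\bar u,\bar V)$ and $M=\sup\{|Y|:Y\in\Sigma(1)\}$. Denote by $X_0$ the set of maps $z=\bar z+(D\varphi,\Psi)$, with $\varphi$ and $\Psi$ as in the definition of $\W(\Omega)$, such that
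\[
z(\bar\Omega)\subset\Sigma(1),\qquad\|\varphi\|_{L^\infty}<\delta/2 .
\]
This set contains $\bar z$.

\subsection{Main stage theorem}

For $h>0$, let $\mathcal Q_h$ be the finite family of cubes $y+hQ$, $y\in h\mathbb Z^n$, that are contained in $\Omega$. We place one block in each of them.

\begin{theorem}\label{stage}
Let $z\in X_0$. For every sufficiently small $h>0$ there is $w\in\W(\Omega)$, vanishing outside the cubes of $\mathcal Q_h$, such that $z+w\in X_0$ and
\begin{equation}\label{eq-stage}
\int_Pw\,dx=0,\qquad
\int_P|w|\,dx\ge c\int_P\dist(z,K)\,dx,\qquad
\osc_Pw^1\ge d
\end{equation}
for all $P\in\mathcal Q_h$.
\end{theorem}

\begin{proof}
For a fixed $v\in\W(Q)$, the set $\mathcal U_v$ of points $Y\in\E$ satisfying \eqref{eq-block} is open, since $v(\bar Q)$ is compact and $\Sigma(1)$ is open. By Theorem~\ref{block}, the sets $z^{-1}(\mathcal U_v)$ form an open cover of the compact space $\bar\Omega$. Let $h\sqrt n$ be less than a Lebesgue number of this cover. Then for each $P=y+hQ\in\mathcal Q_h$ there is $v_P\in\W(Q)$ with $z(P)\subset\mathcal U_{v_P}$. Define
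\[
w(x)=v_P\big((x-y)/h\big)\quad\text{for }x\in P,
\]
and $w=0$ outside these cubes. Then $w\in\W(\Omega)$, and $\int_Pw\,dx=0$ for each $P$. For every $x\in P$, \eqref{eq-block} with $Y=z(x)$ and $v=v_P$ gives
\[
z(x)+w(x)\in\Sigma(1),\qquad
\frac1{|P|}\int_P|w|>c\,\dist(z(x),K),\qquad
\osc_Pw^1\ge d .
\]
Integrating the middle inequality over $P$ completes \eqref{eq-stage}.

Finally, $w^1=D\psi$, where $\psi$ vanishes outside the open cubes and $|D\psi|\le2M$. Thus $\|\psi\|_{L^\infty}\le2Mh$, and $z+w\in X_0$ when $h$ is small.
\end{proof}

\subsection{Choice of a point of continuity}

Let $X$ be the weak closure of $X_0$ in $L^2(\Omega;\E)$. Its elements satisfy $|z|\le M$ almost everywhere, so $X$ is a nonempty compact metrizable space in the weak topology. Let $\mathcal B$ be the countable family of open balls $U\subset\subset\Omega$ with rational center and radius.

\begin{lemma}\label{baire}
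There is a point of $X$ at which all the functions
\begin{equation}\label{functionals}
z\mapsto\|z\|_{L^2(\Omega)},\qquad z\mapsto\osc_Uz^1\quad(U\in\mathcal B),
\end{equation}
regarded as functions on $X$, are continuous.
\end{lemma}

\begin{proof}
Let $J$ be one of these functions. Its sublevel sets in $L^2(\Omega;\E)$ are convex and strongly closed; for the oscillation, pass to an almost everywhere convergent subsequence. They are therefore weakly closed. So each set $\{z\in X:J(z)\le t\}$ is closed in $X$, and its boundary in $X$ is nowhere dense.

By Baire's theorem, some $z\in X$ avoids these boundaries for all $J$ and all rational $t$. If $t>J(z)$ is rational, then $J\le t$ near $z$. If $t<J(z)$, then $J>t$ near $z$, because $\{J\le t\}$ is closed. Hence every $J$ is continuous at $z$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

Let $z$ be as in Lemma~\ref{baire}, and choose $z_\nu=\bar z+(D\varphi_\nu,\Psi_\nu)\in X_0$ with $z_\nu\rightharpoonup z$ in $L^2$.

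\medskip

\emph{Step 1: The linear conditions.} The maps $\varphi_\nu$ are $2M$-Lipschitz on $\R^n$ and vanish outside $\Omega$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a map $\varphi$ with the same two properties, and $\|\varphi\|_{L^\infty}\le\delta/2$. Put $u=\bar u+\varphi$ and $V=z^2$. Passing to weak limits, we find
\[
z=(Du,V),\qquad\dv V=0,\qquad u|_{\partial\Omega}=\bar u|_{\partial\Omega},\qquad\|u-\bar u\|_{L^\infty(\Omega)}<\delta .
\]

\emph{Step 2: A second approximating sequence.} Apply Theorem~\ref{stage} to $z_\nu$ with some $h_\nu<1/\nu$, and call the perturbation $w_\nu$. We have $|w_\nu|\le2M$, and $w_\nu$ has mean zero on each cube of $\mathcal Q_{h_\nu}$ and vanishes elsewhere. Hence, for every $\Phi\in C_0^\infty(\Omega;\E)$,
\[
\Big|\int_\Omega\langle w_\nu,\Phi\rangle\,dx\Big|\le2M|\Omega|\sqrt n\,h_\nu\|D\Phi\|_{L^\infty}\to0 .
\]
Thus $w_\nu\rightharpoonup0$, and both $z_\nu$ and $z_\nu+w_\nu$ converge to $z$ in $X$. By the choice of $z$, their norms converge to $\|z\|_{L^2}$, so both sequences converge strongly:
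\begin{equation}\label{strong}
z_\nu\to z,\qquad w_\nu\to0\qquad\text{in }L^2(\Omega;\E).
\end{equation}

\emph{Step 3: The equation and the oscillation.} Fix $U\in\mathcal B$. For large $\nu$, the cubes of $\mathcal Q_{h_\nu}$ cover $U$ up to a null set, and at least one of them lies in $U$. Therefore \eqref{eq-stage} gives
\begin{gather*}
c\int_U\dist(z_\nu,K)\,dx\le\int_\Omega|w_\nu|\,dx,\\
d\le\osc_Uw_\nu^1\le\osc_Uz_\nu^1+\osc_U(z_\nu+w_\nu)^1 .
\end{gather*}
Let $\nu\to\infty$, using \eqref{strong} in the first line and the continuity of the oscillation at $z$ in the second. We obtain
\[
\int_U\dist(z,K)\,dx=0,\qquad d\le2\osc_UDu .
\]

The balls of $\mathcal B$ cover $\Omega$, so $z\in K\subset\mathcal K$ almost everywhere. That is, $V=\sigma(Du)$, and $u$ is a weak solution of \eqref{DE} by Step~1. Every nonempty open subset of $\Omega$ contains a ball of $\mathcal B$, so the essential oscillation of $Du$ on it is at least $d/2$. In particular, no representative of $Du$ is continuous at any point of $\Omega$, and $u$ is nowhere $C^1$. \qed

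\begin{remark}
The proof applies at every common point of continuity of the functions \eqref{functionals}, so the solutions obtained form a residual subset of $X$. The explicit iteration of \cite{LY26} has a different by-product, which is not part of the theorem and which we do not claim: in every open subset of $\Omega$, the gradient constructed there lies in each of the $N$ sets $\xi_i^1(\bar\B_{r_0})$ on a set of positive measure.
\end{remark}

\end{document}
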